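\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gL}{\varLambda}
\newcommand{\gG}{\varGamma}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[The Oppenheim problem for Meyer sets]
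{Characterization of arithmetic model sets\\[1mm] by quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Oppenheim problem is solved for the difference sets of arbitrary
Meyer sets and of their subsets of positive density. An indefinite
quadratic form in at least three variables takes a dense set of values
on such differences, unless the Meyer set comes from a quadratic space
over a number field. We also determine when the values can be nowhere
dense, and when they can have a gap at zero. For a repetitive Meyer set,
the values are either uniformly discrete or dense in some interval, and
the first alternative characterizes the subsets of Pisot model sets
adapted to the form.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a non-degenerate, indefinite quadratic form on $\RR^d$, with
$d\ge 3$. Oppenheim's conjecture, which is a theorem of Margulis
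\cite{Mar,DM}, says that $Q(\ZZ^d)$ is dense in $\RR$ unless $Q$ is a
multiple of a rational form. A gap in the values thus reveals an
arithmetic structure that is shared by the form and the lattice.

In the theory of aperiodic order, the place of lattices is taken by
\emph{Meyer sets}, the Delone sets $\gL$ for which $\gL-\gL$ is
uniformly discrete \cite{Meyer,Lag,Moody}. They include all model sets
(or cut and project sets), but also every relatively dense subset of a
model set, however disordered. As such a set has no distinguished origin,
the natural counterpart of $Q(\ZZ^d)$ is $Q(\gL-\gL)$. Which Meyer sets
allow gaps in this set of values? Our aim is a complete answer.

Earlier work approaches the question from two sides. On the one hand,
Margulis' theorem has been extended to number fields \cite{BP}, to
inhomogeneous forms \cite{MM}, and to pairs of a quadratic and a linear
form \cite{Gor}. Closest to our topic is the work of Sargent \cite{Sar},
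who derived sufficient conditions for the density of the values on a cut
and project set from a classification of orbit closures. Homogeneous
dynamics had entered the study of model sets with \cite{MS}, see also
\cite{RSW}. These results concern sets that are given by explicit
arithmetic conditions. On the other hand, arbitrary subsets of positive
density in $\ZZ^d$ were treated by Magyar \cite{Mag} for Euclidean
distances, and by Bj\"orklund and Bulinski \cite{BB} for indefinite
integral forms, where an arithmetic group acts on the lattice.

The problem for Meyer sets does not reduce to that for model sets in any
obvious way. In the spirit of F{\o}lner's theorem \cite{Fol}, a
difference set contains a model set up to an error of density $0$. But
the error cannot be removed for general sets of positive density
\cite{Kriz}, and the region $\{x : |Q(x)|\le C\}$, in which we have to
find differences, has density $0$ itself.

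The exceptional sets turn out to be the following ones, see
Definition~\ref{def:orth} for details. Take a quadratic space $(V,q)$
over a number field $K\subset\RR$, and keep those integral vectors whose
Galois conjugates are bounded. Realize $\RR^d$ as a subspace of
$V\otimes_K\RR$ on which $q$ is a multiple of $Q$, and project the vectors
near this subspace orthogonally onto it. We call the result an
\emph{orthogonal model set} for $Q$. It is \emph{Pisot} if $\dim_K V=d$,
and \emph{anisotropic} if $q$ has no non-trivial zero in $V$. Our main
result reads as follows.

\begin{theorem}\label{main}
Let $Q$ be a non-degenerate, indefinite quadratic form on $\RR^d$, with
$d\ge3$, and let $\gL\subset\RR^d$ be a Meyer set. A subset
$\gG\subset\gL$ of positive upper density such that
\begin{itemize}
\item[(1)] $Q(\gG-\gG)$ is not dense in $\RR$, or
\item[(2)] $0$ is an isolated point of $Q(\gG-\gG)$, or
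\item[(3)] $Q(\gG-\gG)$ is nowhere dense in $\RR$,
\end{itemize}
exists if and only if $\gL$ is covered by finitely many translates of an
orthogonal model set for $Q$ which is, respectively,
\begin{itemize}
\item[(1)] arbitrary, or
\item[(2)] Pisot or anisotropic, or
\item[(3)] Pisot.
\end{itemize}
\end{theorem}

In particular, $Q(\gL-\gL)$ is dense whenever no such covering exists.
Neither repetitivity nor any spectral property of $\gL$ is assumed. For
lattices, the three conditions coincide. For Meyer sets, they do not:
the values can stay away from $0$ and still be dense in an interval
(Remark~\ref{rem:ex}).

There are three steps to the proof. First, we split the autocorrelation
of $\gG$ into an almost periodic part and a remainder. The almost
periods of the former give a model set. Second, we show that the
remainder averages to zero along a suitable unipotent flow in the
orthogonal group of $Q$. Consequently, this model set lies in the closure
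of the orbit of $\gG-\gG$, with no error term. Third, we construct the
number field from the cut and project scheme.

Section~\ref{sec:def} collects the definitions and the results that we
quote, and Section~\ref{sec:out} states the intermediate theorems.

\section{Basic definitions and spaces of lattices}\label{sec:def}

Throughout, $E=\RR^d$ and $e(t)=\exp(2\pi\mathrm{i}t)$. The form $Q$ is
always as in Theorem~\ref{main}. The identity component of a Lie group
$A$ is denoted by $A^\circ$.

\subsection{Meyer sets and cut and project schemes}

A uniformly discrete set $\gG\subset E$ has \emph{positive upper density}
if $\card(\gG\cap A_n)/\vol(A_n)$ has a positive limit along some
sequence of cubes $A_n$ whose side lengths tend to infinity. If such a
set is covered by finitely many subsets, one of them has positive upper
density. A Meyer set $\gL$ is \emph{repetitive} if each of its patches
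$\gL\cap C$, with $C$ compact, recurs in $\gL$ along a relatively dense
set of translations.

A \emph{cut and project scheme} (CPS) $(E,I,\LL)$ consists of a
finite-dimensional real vector space $I$ and a lattice $\LL$ in
$\EE=E\oplus I$ with $\LL\cap I=\{0\}$. The components of $w\in\EE$ are
written as $\pi(w)\in E$ and $w^\star\in I$. The CPS is \emph{dense} if
$\LL^\star$ is dense in $I$. This is usually part of the definition, but
we shall need one scheme without it. For bounded $W\subset I$, the
corresponding \emph{model set} is
\[
  \oplam(W) \, := \, \{\pi(\ell) : \ell\in\LL,\ \ell^\star\in W\}.
\]
Since only inclusions matter below, no regularity is required of $W$.

\begin{fact}\label{fact:meyer}\cite{Meyer,Lag,Moody}
For every Meyer set $\gL\subset E$, there are a dense CPS, a bounded set
$W\subset I$ and a finite set $F\subset E$ with
$\gL\subset F+\oplam(W)$. \qed
\end{fact}

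The dual space splits as $\EE^*=E^*\oplus I^*$, where $E^*$ annihilates
$I$ and $I^*$ annihilates $E$. With the dual lattice $\LL^*$, the
character group of $\LL$ is $\widehat{\LL}=\EE^*/\LL^*$. A \emph{leaf} is
the image in $\widehat{\LL}$ of a coset of $I^*$. A \emph{Bohr set} is a
set of the form
\begin{equation}\label{eq:bohr}
  B \, = \, \{\ell\in\LL : \ell^\star\in U \text{ and }
  |e(\xi_j(\ell))-1|<\varepsilon \text{ for } 1\le j\le r\},
\end{equation}
with an open neighbourhood $U$ of $0$ in $I$, with
$\xi_1,\dots,\xi_r\in\EE^*$ and with $\varepsilon>0$. For bounded $U$,
one may view $\pi(B)$ as a model set whose internal space has been
enlarged by a torus.

\subsection{Orthogonal model sets}

Let $K\subset\RR$ be a number field and $V$ a $K$-vector space of
dimension $n$. Then,
\[
  V\otimes_\QQ\RR \, = \, \bigoplus_\nu V_\nu \, = \, V_1\oplus V',
  \qquad V_\nu = V\otimes_K K_\nu ,
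\]
where $\nu$ runs over the Archimedean places of $K$. The summand $V_1$
belongs to the inclusion $K\subset\RR$, and $V'$ is the sum of the
others. A non-zero element of $V$ has a non-zero component in each
$V_\nu$.

\begin{definition}\label{def:orth}
Let $q$ be a non-degenerate quadratic form on $V$, and let $E$ be
identified with a subspace of $V_1$ such that $q|_E=c\,Q$ for some real
$c\ne0$. Put $I=E^\perp\oplus V'$, with the orthogonal complement taken
in $V_1$, and let $\LL$ be the $\ZZ$-span of a $\QQ$-basis of $V$. The
resulting sets $\oplam(W)$ are the \emph{orthogonal model sets} for $Q$.
They are called \emph{Pisot} if $n=d$, and \emph{anisotropic} if
$q(v)\neq 0$ for all $v\in V\setminus\{0\}$.
\end{definition}

\subsection{Lattices with characters:\ Known results}

Fix a CPS. Rationality of subspaces and of algebraic groups always refers
to the $\QQ$-structure $\QQ\LL$ of $\EE$. For $r\ge0$, let $Y_r$ be the
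space of tuples $(\LL';\chi_1,\dots,\chi_r)$, where $\LL'\subset\EE$ is a
lattice with the same covolume as $\LL$, and the $\chi_j$ are characters
of $\LL'$. The group $A_r=\SL(\EE)\ltimes(\EE^*)^r$ acts transitively on
$Y_r$ by
\begin{equation}\label{eq:act}
  (g,\zeta)(\LL';\chi) \, = \, (g\LL';\chi'), \qquad
  \chi'_j(gw) \, = \, \chi_j(w)\, e(\zeta_j(gw)) .
\end{equation}
The stabilizer of $(\LL;1,\dots,1)$ is the arithmetic lattice
$\SL(\LL)\ltimes(\LL^*)^r$, and $Y_r$ is a torus bundle over $Y_0$. We
identify $\xi\in(\EE^*)^r$ with $(1,\xi)\in A_r$ and put
$y_\xi=(\LL;e\circ\xi_1,\dots,e\circ\xi_r)$.

The \emph{rational hull} of a subgroup of $A_r$ is the smallest algebraic
subgroup defined over $\QQ$ that contains it. We need Ratner's theorems
\cite{Rat}, together with the description of orbit closures in arithmetic
quotients from \cite[Prop.~3.2]{Shah}.

\begin{fact}\label{fact:ratner}
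Let $S\subset\SL(\EE)$ be generated by unipotent one-parameter subgroups,
and let $\xi\in(\EE^*)^r$. Let\/ $\mathbf{S}_\xi$ be the rational hull of
$\xi^{-1}S\xi$, and put
$\widetilde S=\xi\,\mathbf{S}_\xi(\RR)^\circ\xi^{-1}$. Then,
$\overline{Sy_\xi}=\widetilde S y_\xi$, and this set is the support of an
$\widetilde S$-invariant probability measure $\mu$. If $S=\{u_t\}$ is a
one-parameter group, one has
\[
  \lim_{T\to\infty}\frac1T\int_0^T\varPhi(u_ty_\xi)\dd t
  \, = \int\varPhi\dd\mu
\]
for all $\varPhi\in C_{\mathrm c}(Y_r)$. \qed
\end{fact}

The following theorem is due to Kostant, see \cite[Thm.~1.2]{Katz}.

\begin{fact}\label{fact:kostant}
Let $\fg\subset\mathfrak{gl}_n(\CC)$ be a semisimple Lie algebra that acts
irreducibly on $\CC^n$ and contains a conjugate of\/
$\mathrm{diag}(1,0,\dots,0,-1)$. Then, $\fg$ is either\/
$\mathfrak{sl}_n(\CC)$ or the full Lie algebra of a non-degenerate
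symmetric or alternating bilinear form. \qed
\end{fact}

\section{Outline of the proof and summary of further theorems}
\label{sec:out}

The first two steps do not depend on the quadratic form. Let
$H\subset\SL(E)$ be a non-trivial, connected, semisimple Lie group
without compact factors that acts irreducibly on $E$, and let $\fh$ be
its Lie algebra. Such a group is generated by unipotent one-parameter
subgroups. The case of interest is $H=\SO(Q)^\circ$. Given a CPS, we let
$H$ act trivially on $I$. We write $\bG$ for the rational hull of $H$ in
$\SL(\EE)$, and $G=\bG(\RR)^\circ$.

The central result, which is proved in Sections~\ref{sec:auto} and
\ref{sec:flow}, passes from an arbitrary set of positive density to a
Bohr set.

\begin{theorem}\label{thm:transfer}
Let $(E,I,\LL)$ be a CPS, and let $\gG\subset\oplam(W)$ have positive
upper density. Then, there is a Bohr set $B\subset\LL$ such that, for all
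$a\in\LL$,
\[
  \pi(a+B) \, \subset \,
  \overline{H\bigl(\pi(a)+\gG-\gG\bigr)}\cup\{0\}.
\]
\end{theorem}

The orbit closure of the left-hand side is governed by $G$. For the
orthogonal group, only two possibilities occur, as shown in
Section~\ref{sec:field}.

\begin{theorem}\label{thm:field}
Let $(E,I,\LL)$ be a dense CPS and $H=\SO(Q)^\circ$. Then, $V=\QQ\LL$ is
a vector space over a number field $K\subset\RR$ in such a way that
$E\subset V_1$ and $V'\subset I$, and one of the following holds.
\begin{itemize}
\item[(a)] $G=\prod_\nu\SL(V_\nu)$.
\item[(b)] The CPS arises from a quadratic form $q$ on $V$ as in
Definition~$\ref{def:orth}$, and $G=\prod_\nu\SO(V_\nu,q)^\circ$.
\end{itemize}
\end{theorem}

This is close to the classifications in \cite{Sar} and, for
$H=\SL(E)$, in \cite{RSW}. We include a proof because we need this precise
form for all $d\ge3$.

Theorem~\ref{main} is deduced in Sections~\ref{sec:nec} and
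\ref{sec:suf}. The freedom to choose $a$ in Theorem~\ref{thm:transfer} is
used in Section~\ref{sec:rep}, where it removes the subsets and the
finitely many translates from the statement.

\begin{theorem}\label{thm:rep}
For a repetitive Meyer set $\gL\subset\RR^d$, the following assertions are
equivalent.
\begin{itemize}
\item[(i)] The closure of $Q(\gL-\gL)$ contains no interval of positive
length.
\item[(ii)] $Q(\gL-\gL)$ is uniformly discrete.
\item[(iii)] $\gL$ is contained in a translate of a Pisot model set for $Q$.
\end{itemize}
\end{theorem}

\section{Consequences of positive density:\ Almost periods of the
autocorrelation}\label{sec:auto}

Let $\gG\subset\oplam(W)$ be as in Theorem~\ref{thm:transfer}, and choose
cubes $C_n$ of growing size such that $\gG_n=\gG\cap C_n$ satisfies
$\card(\gG_n)/\vol(C_n)\to\rho>0$. After passing to a subsequence, the
\emph{autocorrelation coefficients}
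\[
  \eta(\ell) \, := \lim_{n\to\infty}
  \frac{\card\{(x,x')\in\gG_n\times\gG_n : x-x'=\pi(\ell)\}}{\vol(C_n)}
\]
exist for all $\ell\in\LL$. They are non-negative, and $\eta(\ell)>0$
implies $\pi(\ell)\in\gG-\gG$. As $\pi$ is injective on $\LL$, it also
implies $\ell^\star\in W-W$. Being a limit of positive definite
functions, $\eta$ has the form
\[
  \eta(\ell) \, = \int_{\widehat\LL}\chi(\ell)\dd\sigma(\chi)
\]
with a finite positive measure $\sigma$. At most countably many leaves
have positive mass. Let $\sigma_0$ be the restriction of $\sigma$ to
their union, and put $\sigma_{\mathrm c}=\sigma-\sigma_0$. Accordingly,
we write $\eta=\eta_0+\eta_{\mathrm c}$. The next lemma is an adaptation
of F{\o}lner's argument \cite{Fol}; for the almost periodic part of the
autocorrelation of a Meyer set, compare \cite{Str}.

\begin{lemma}\label{lem:bohr}
There are a Bohr set $B$ and a constant $c_0>0$ such that\/
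$\mathrm{Re}\,\eta_0\ge c_0$ on $B$.
\end{lemma}

\begin{proof}
We first show that $s:=\sigma_0(\widehat\LL)$ is positive. Fix $R\ge1$ and
cover $C_n$ by $(1+o(1))\,\vol(C_n)R^{-d}$ disjoint half-open cubes of side
length $R$. By the Cauchy--Schwarz inequality, at least
$(\rho^2+o(1))R^d\,\vol(C_n)$ pairs of points of $\gG_n$ lie in a common
cube. Only finitely many $\ell\in\LL$ satisfy $|\pi(\ell)|_\infty\le R$
and $\ell^\star\in W-W$, so we may pass to the limit and get
\[
  \sum_{|\pi(\ell)|_\infty\le R}\eta(\ell) \, \ge \, \rho^2R^d .
\]
Choose non-negative functions $\varphi\in C^\infty_{\mathrm c}(E)$ and
$\psi\in C^\infty_{\mathrm c}(I)$ that equal $1$ on $[-1,1]^d$ and on
$W-W$, respectively. With
\[
  S_R(\chi) \, := \, R^{-d}\sum_{\ell\in\LL}
  \varphi\bigl(\pi(\ell)/R\bigr)\,\psi(\ell^\star)\,\chi(\ell),
\]
we then have $\int S_R\dd\sigma\ge\rho^2$. For $\chi=e\circ\xi$, Poisson's
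summation formula gives
\[
  S_R(\chi) \, = \, \mathrm{dens}(\LL)\sum_{\lambda\in\LL^*}
  \widehat\varphi\bigl(R(\lambda-\xi)|_E\bigr)\,
  \widehat\psi\bigl((\lambda-\xi)|_I\bigr).
\]
The terms decay rapidly in $\lambda-\xi$, uniformly in $R\ge1$. So, the
$S_R$ are uniformly bounded, and $S_R(\chi)\to0$ as $R\to\infty$ unless
$\xi\in\LL^*+I^*$. By dominated convergence, the leaf of the trivial
character has positive mass, whence $s>0$.

Now, select $\xi_1,\dots,\xi_r\in\EE^*$ and a compact set $C\subset I^*$
such that the image $Z$ of $\bigcup_j(\xi_j+C)$ in $\widehat\LL$ satisfies
$\sigma_0(Z)\ge 4s/5$. Let $U$ be so small that $|e(\zeta(w))-1|<1/4$ for
$\zeta\in C$ and $w\in U$, and define $B$ by \eqref{eq:bohr} with
$\varepsilon=1/4$. For $\ell\in B$ and $\chi\in Z$, one has
$\mathrm{Re}\,\chi(\ell)>1/2$. Hence,
$\mathrm{Re}\,\eta_0(\ell)\ge 2s/5-s/5=s/5$.
\end{proof}

\section{Consequences of unipotent symmetries:\ The proof of
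Theorem~\ref{thm:transfer}}\label{sec:flow}

We keep the Bohr set $B$ of Lemma~\ref{lem:bohr}, with its data $U$,
$\varepsilon$ and $\xi=(\xi_1,\dots,\xi_r)$. Our strategy is the spectral
approach to recurrence, compare \cite{KM,BB}. We look for averages over
lattice points that annihilate $\sigma_{\mathrm c}$-almost every
character.

\subsection{Choosing the flow}

For $\theta\in\EE^*$, write $\tau_\theta=(\xi,\theta)\in(\EE^*)^{r+1}$.
Let $N$ be the last copy of $\EE^*$ in $A_{r+1}$, which is a normal
subgroup.

\begin{lemma}\label{lem:flow}
There is a unipotent one-parameter subgroup $\{u_t\}$ of $H$ such that,
for $\sigma_{\mathrm c}$-almost every character $e\circ\theta$, the
rational hull of $\tau_\theta^{-1}\{u_t\}\tau_\theta$ contains $N$.
\end{lemma}

Here, $\theta$ is taken from a fixed Borel fundamental domain of $\LL^*$.

\begin{proof}
Let $\mathcal M$ be the countable family of algebraic $\QQ$-subgroups of
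$A_{r+1}$ that do not contain $N$.

\smallskip\noindent
{\sc Step} 1: \textit{For $\mathbf M\in\mathcal M$, all $\theta$ with
$\tau_\theta^{-1}H\tau_\theta\subset\mathbf M$ lie in one coset of $I^*$.}

\smallskip\noindent
Suppose that $\theta$ and $\theta'$ have this property, while
$\theta-\theta'\notin I^*$. Since
$\tau^{-1}h\tau=(h,h\tau-\tau)$, the group $\mathbf M\cap N$ contains
$(h-1)(\theta-\theta')$ for every $h\in H$. These vectors span a non-zero
$H$-invariant subspace of $E^*$, hence all of $E^*$. Now,
$\mathbf M\cap N$ is a rational subspace of $\EE^*$, so its annihilator is
a rational subspace of $\EE$ that is contained in $I$. As
$\LL\cap I=\{0\}$, the annihilator is trivial. Thus $N\subset\mathbf M$,
which is a contradiction.

\smallskip\noindent
{\sc Step} 2: \textit{Reduction to a one-parameter subgroup.}

\smallskip\noindent
Choose a nilpotent $X\in\fh$ with a non-zero component in every simple
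ideal. The elements $\mathrm{Ad}(h)X$, with $h\in H$, then span $\fh$.
Since $\sigma_{\mathrm c}$ vanishes on each leaf, Step~1 shows that, for
almost every $\theta$, no $\mathbf M\in\mathcal M$ contains
$\tau_\theta^{-1}H\tau_\theta$. For such a $\theta$ and for
$\mathbf M\in\mathcal M$, the condition
\[
  \mathrm{Ad}(\tau_\theta^{-1}h)X \, \in \, \mathrm{Lie}(\mathbf M)
\]
defines a proper analytic subset of the connected group $H$, which has
Haar measure $0$. The condition is closed in $(h,\theta)$. By Fubini's
theorem, there is an $h$ for which it fails for all
$\mathbf M\in\mathcal M$ and almost all $\theta$. Take
$u_t=\exp(t\,\mathrm{Ad}(h)X)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:transfer}}

Let $a\in\LL$ and $v\in a+B$, with $v\ne0$, and let $O$ be an open
neighbourhood of $\pi(v)$ in $E$. We have to show that
$H(\pi(a)+\gG-\gG)$ meets $O$. With $\mathbb S$ the unit circle, the set
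\[
  \varOmega \, = \, \bigl\{(w,z)\in\EE\times\mathbb S^r : w\ne0,\
  \pi(w)\in O,\ w^\star\in a^\star+U,\
  |z_j-e(\xi_j(a))|<\varepsilon \text{ for all } j\bigr\}
\]
is open and contains $(v,e(\xi(v)))$, where
$e(\xi(v))=(e(\xi_j(v)))_j$. Choose a non-negative
$f\in C_{\mathrm c}(\varOmega)$ that is positive at this point, and a
non-negative $\phi\in C_{\mathrm c}(Y_0)$ with $\phi(\LL)>0$. The
functions
\begin{align*}
  \varPhi(\LL';\chi_1,\dots,\chi_r) \, &= \, \phi(\LL')\sum_{w\in\LL'}
     f\bigl(w,\chi_1(w),\dots,\chi_r(w)\bigr),\\
  \varPsi(\LL';\chi_1,\dots,\chi_r,\chi) \, &= \, \phi(\LL')\sum_{w\in\LL'}
     f\bigl(w,\chi_1(w),\dots,\chi_r(w)\bigr)\,\chi(w)
\end{align*}
belong to $C_{\mathrm c}(Y_r)$ and $C_{\mathrm c}(Y_{r+1})$,
respectively. With $\{u_t\}$ from Lemma~\ref{lem:flow}, define weights on
$\LL$ by
\[
  m_T(\ell) \, = \, \frac1T\int_0^T\phi(u_t\LL)\,
  f\bigl(u_t\ell,e(\xi(\ell))\bigr)\dd t .
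\]
They are non-negative and finitely supported. Since
$(u_t\ell)^\star=\ell^\star$, we have
\begin{equation}\label{eq:supp}
  m_T(\ell)>0 \quad\Longrightarrow\quad
  \ell\in a+B \ \text{ and }\ H\pi(\ell)\cap O\ne\varnothing .
\end{equation}

The sum $\sum_\ell m_T(\ell)$ is the average of $\varPhi(u_ty_\xi)$ over
$[0,T]$. By Fact~\ref{fact:ratner}, it converges to the integral of
$\varPhi$ against a measure whose support contains $y_\xi$. As
$\varPhi\ge0$ and $\varPhi(y_\xi)>0$, the limit $m$ is positive.

Likewise, for $\chi=e\circ\theta$, the sum $\sum_\ell m_T(\ell)\chi(\ell)$
is the average of $\varPsi(u_ty_{\tau_\theta})$. For
$\sigma_{\mathrm c}$-almost every $\chi$, the limit measure is
$N$-invariant by Lemma~\ref{lem:flow}. The $N$-orbits are the tori on
which only the last character varies. The integral of $\varPsi$ over each
of them vanishes, because $w=0$ does not contribute to the sum. Thus,
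$\sum_\ell m_T(\ell)\chi(\ell)\to0$ for almost every $\chi$. These sums
are bounded by $\|\varPhi\|_\infty$, and dominated convergence gives
\[
  \sum_\ell m_T(\ell)\,\eta_{\mathrm c}(\ell-a) \, =
  \int\overline{\chi(a)}\,\sum_\ell m_T(\ell)\,\chi(\ell)
  \dd\sigma_{\mathrm c}(\chi) \, \longrightarrow \, 0 .
\]
Together with \eqref{eq:supp} and Lemma~\ref{lem:bohr}, this yields
\[
  \liminf_{T\to\infty}\,\sum_\ell m_T(\ell)\,\eta(\ell-a)
  \, \ge \, c_0\,m \, > \, 0 .
\]
So, some $\ell$ satisfies both $m_T(\ell)>0$ and $\eta(\ell-a)>0$. Then,
$\pi(\ell)$ lies in $\pi(a)+\gG-\gG$, and its $H$-orbit meets $O$. \qed

\subsection{The orbit closure of a Bohr set}

\begin{prop}\label{prop:closure}
Let $B$ be a Bohr set and put $D_a=\overline{H\pi(a+B)}$ for $a\in\LL$.
\begin{itemize}
\item[(a)] If $v\in a+B$, one has $\pi(gv)\in D_a$ for all $g\in G$
sufficiently close to the identity.
\item[(b)] If\/ $\bG$ is semisimple, there is a neighbourhood $U'$ of\/
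$0$ in $I$ with the following property. Each element of $\LL$ has a
positive integer multiple $v$ such that $\pi(gv)\in D_0$ for all $g\in G$
with $(gv)^\star\in U'$.
\end{itemize}
\end{prop}

\begin{proof}
By Fact~\ref{fact:ratner}, $\overline{Hy_\xi}=\widetilde Hy_\xi$. The
image of $\bH_\xi$ in $\SL(\EE)$ is $\bG$, by the minimality of both
groups. So, the projection $\widetilde H\to G$ is surjective and open.

Let $(g,\zeta)\in\widetilde H$ and $v\in\LL$, and choose $h_n\in H$ with
$h_ny_\xi\to(g,\zeta)y_\xi$. By \eqref{eq:act}, there are $\ell_n\in\LL$
with $h_n\ell_n\to gv$ and
$e(\xi_j(\ell_n))\to e(\xi_j(v)+\zeta_j(gv))$. Suppose that
\begin{equation}\label{eq:cond}
  (gv)^\star\in a^\star+U \quad\text{and}\quad
  \bigl|e\bigl(\xi_j(v-a)+\zeta_j(gv)\bigr)-1\bigr|<\varepsilon
  \ \text{ for all } j .
\end{equation}
Then, $\ell_n\in a+B$ for large $n$, and thus $\pi(gv)\in D_a$. If
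$v\in a+B$, condition \eqref{eq:cond} holds for all $(g,\zeta)$ near the
identity. This proves (a).

For (b), we use the Levi--Malcev theorem \cite[Ch.~I, \S 6.8]{Bou}. The
semisimple algebra $\fh$ is contained in a Levi subalgebra of
$\mathrm{Lie}(\widetilde H)$. The latter projects isomorphically onto
$\mathrm{Lie}(G)$, so it is also a Levi subalgebra of
$\mathrm{Lie}(G)\ltimes(\EE^*)^r$. It is therefore conjugate to
$\mathrm{Lie}(G)$ by some $\kappa\in(\EE^*)^r$, which means
\[
  H \, \subset \, \{(g,\kappa-g\kappa) : g\in G\} \, \subset \,
  \widetilde H .
\]
The first inclusion shows that $H$ fixes $\kappa$, whence
$\kappa_j\in I^*$. For $\zeta=\kappa-g\kappa$, we find
\[
  \xi_j(v)+\zeta_j(gv) \, = \,
  (\xi_j-\kappa_j)(v)+\kappa_j\bigl((gv)^\star\bigr).
\]
Choose $U'\subset U$ such that $|e(\kappa_j(w))-1|<\varepsilon/2$ for
$w\in U'$ and all $j$. By Dirichlet's approximation theorem, each element
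of $\LL$ has a positive multiple $v$ with
$|e((\xi_j-\kappa_j)(v))-1|<\varepsilon/2$ for all $j$. Then,
\eqref{eq:cond} holds with $a=0$ whenever $(gv)^\star\in U'$.
\end{proof}

\section{Consequences of a dense internal projection:\ Construction of a
number field}\label{sec:field}

\begin{lemma}\label{lem:irr}
If the CPS is dense, $\{0\}$ and $\EE$ are the only rational
$\bG$-invariant subspaces of $\EE$, and\/ $\bG$ is connected and
semisimple.
\end{lemma}

\begin{proof}
The group $H$ acts irreducibly and non-trivially on $E$, and trivially on
$I$. Hence, an invariant subspace is contained in $I$ or contains $E$. A
rational subspace of $I$ is trivial, as $\LL\cap I=\{0\}$. If a proper
rational subspace contained $E$, there would be a non-zero element of
$\LL^*\cap I^*$. It would be integer-valued on the dense set $\LL^\star$,
which is impossible.

By minimality, $\bG$ is connected. The fixed vectors of its unipotent
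radical form a non-zero, rational, invariant subspace, so this radical is
trivial. The derived group of $\bG$ is defined over $\QQ$ and contains
$H=[H,H]$. It thus equals $\bG$, which is therefore semisimple.
\end{proof}

From now on, $H=\SO(Q)^\circ$. Since $d\ge3$, the complexification $E_\CC$
is an irreducible $H$-module. In particular, every invariant bilinear
form on it is a multiple of the symmetric form that belongs to $Q$.

\begin{proof}[Proof of Theorem~$\ref{thm:field}$]
Decompose $\EE_\CC$ into irreducible $\bG$-modules. As $E_\CC$ is the only
non-trivial constituent for $H$, exactly one summand contains $E_\CC$, and
$H$ acts trivially on the others. This summand is thus a full isotypic
component. The isotypic components are defined over $\overline\QQ$, and
the Galois group permutes them transitively by Lemma~\ref{lem:irr}. So,
all of them are irreducible.

It follows that the commutant $K$ of $\bG$ in $\mathrm{End}_\QQ(V)$, where
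$V=\QQ\LL$, is commutative. By Schur's lemma, it is a number field. The
irreducible summands of $\EE_\CC$ are the spaces
$V^\iota=V\otimes_{K,\iota}\CC$, for the embeddings $\iota$ of $K$ into
$\CC$. The summand that contains $E_\CC$ is stable under complex
conjugation, so its embedding $\iota_1$ is real. We use $\iota_1$ to view
$K$ as a subfield of $\RR$. Since $I$ is the fixed space of $H$, we obtain
\begin{equation}\label{eq:split}
  V_1 \, = \, E\oplus(I\cap V_1), \qquad I \, = \, (I\cap V_1)\oplus V' .
\end{equation}

Let $\fg\subset\mathrm{End}_K(V)$ be the rational Lie algebra of $\bG$,
and let $\fg^\iota$ be the ideal of those elements of $\fg_\CC$ that vanish
on all summands other than $V^\iota$. The sum of these ideals is Galois
invariant, hence belongs to a connected normal $\QQ$-subgroup of $\bG$. As
$\fh\subset\fg^{\iota_1}$, minimality gives
$\fg_\CC=\bigoplus_\iota\fg^\iota$. Multiplication by an element of $K$
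acts as a scalar on each $\fg^\iota$. So, $\fg$ is a Lie algebra over $K$,
and $\fg^\iota=\fg\otimes_{K,\iota}\CC$.

The semisimple algebra $\fg^{\iota_1}$ acts irreducibly on $V^{\iota_1}$.
It contains $\fh_\CC$, and with it a diagonalizable element with
eigenvalues $1,0,\dots,0,-1$. So, Fact~\ref{fact:kostant} applies. If
$\fg^{\iota_1}$ is the special linear algebra, then $\fg=\mathfrak{sl}_K(V)$
by dimension, and we are in case (a).

Otherwise, $\fg^{\iota_1}$ is the Lie algebra of a non-degenerate bilinear
form, which is unique up to a scalar. Since invariance under $\fg$ is a
system of linear equations over $K$, the form can be chosen over $K$. It
is $H$-invariant, so the two summands of $V_1$ in \eqref{eq:split} are
orthogonal. Its restriction to $E$ is then non-degenerate, hence a
non-zero multiple of the symmetric form of $Q$. In particular, the form is
not alternating. It thus comes from a quadratic form $q$ with
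$q|_E=c\,Q$ and $I\cap V_1=E^\perp$, and we are in case (b).
\end{proof}

\section{The proof of necessity in Theorem~\ref{main}}\label{sec:nec}

\begin{prop}\label{prop:values}
Let $(E,I,\LL)$ be a dense CPS, with $K$ and $V$ as in
Theorem~$\ref{thm:field}$, and put $n=\dim_KV$. Let $\gG\subset\oplam(W)$
have positive upper density.
\begin{itemize}
\item[(i)] In case {\rm (a)}, $Q(\gG-\gG)$ is dense in $\RR$.
\item[(ii)] In case {\rm (b)} with $n>d$, the closure of $Q(\gG-\gG)$ has
interior points.
\item[(iii)] In case {\rm (b)} with $n>d$ and $q$ isotropic, $0$ is not
isolated in $Q(\gG-\gG)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $B$ from Theorem~\ref{thm:transfer}. As $Q$ is continuous and
$H$-invariant, and as $0\in\gG-\gG$, we have
$Q(D_0)\subset\overline{Q(\gG-\gG)}$. By Lemma~\ref{lem:irr}, both parts of
Proposition~\ref{prop:closure} are available.

(i) Choose a non-zero $v\in\LL$ as in Proposition~\ref{prop:closure}(b).
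The orbit $Gv$ consists of all vectors with a non-zero component in every
$V_\nu$. For any $x\in E\setminus\{0\}$, it thus contains a vector $x+w$
with $w\in V'\cap U'$. Hence $D_0=E$, and $Q(D_0)=\RR$.

\smallskip
Now, consider case (b) with $n>d$. By Witt's theorem, each orbit of
$\SO(V_1,q)^\circ$ in $V_1\setminus\{0\}$ is open in a hypersurface
$\{w\ne0 : q(w)=t\}$. We claim that $Q\circ\pi$ is not constant on any
non-empty open subset of such a hypersurface. Otherwise, the gradients of
$q\circ\pi$ and of $q$ would be proportional there. This says that
$\pi(w)$ is a multiple of $w$, hence $w\in E\cup E^\perp$. Both subspaces
are proper, so an open piece of the hypersurface would be an open piece
of a linear hyperplane. Then, $q$ would vanish on this hyperplane, which
is impossible for a non-degenerate form in $n\ge3$ variables.

(ii) The set $B$ contains some $v\neq0$. Indeed, infinitely many
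$\ell\in\LL$ satisfy $\ell^\star\in W$, and two of them have almost equal
values of $(\ell^\star,e(\xi(\ell)))$. Apply
Proposition~\ref{prop:closure}(a) to $v$, with $g$ in a small connected
neighbourhood of the identity in $\SO(V_1,q)^\circ$. By the claim, the
values $Q(\pi(gv))$ fill an interval of positive length.

(iii) Choose a non-zero $v\in\LL$ with $q(v)=0$ as in
Proposition~\ref{prop:closure}(b). The $\SO(V_\nu,q)^\circ$-orbit of a
non-zero isotropic vector is invariant under positive scalars, as one
sees in a hyperbolic plane through the vector. So, the same is true of
$Gv$. By the claim, there is a $w\in Gv$ with $Q(\pi(w))\ne0$. For all
small $t>0$, we have $(tw)^\star\in U'$, and thus
$t^2Q(\pi(w))\in Q(D_0)$.
\end{proof}

To prove necessity in Theorem~\ref{main}, write $\gL\subset F+\oplam(W)$
as in Fact~\ref{fact:meyer}. Each of the properties (1), (2) and (3)
passes from $\gG$ to its translates and its non-empty subsets. We may thus
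assume that $\gG\subset\oplam(W)$. Each of them excludes case (a), by
Proposition~\ref{prop:values}(i), so $\oplam(W)$ is an orthogonal model
set. Under (2), it is Pisot or anisotropic by (iii). Under (3), it is
Pisot by (ii). \qed

\section{The proof of sufficiency in Theorem~\ref{main}}\label{sec:suf}

Let $\gL\subset F+\oplam(W)$, with an orthogonal model set $\oplam(W)$ and
a finite set $F$. Let $\cO_K$ be the ring of integers of $K$, put
$k=[K:\QQ]$, and choose an integer $b\ge1$ with $b\,q(\LL)\subset\cO_K$.
The Galois conjugates of $q(\ell)$ other than itself are determined by
the component of $\ell$ in $V'$. So, there is a $C>0$ such that, for all
$\ell\in\LL$ with $\ell^\star\in W-W$, the number $q(\ell)$ lies in
\[
  P \, = \, \{t\in b^{-1}\cO_K : |\iota(t)|\le C
  \text{ for all embeddings } \iota\ne\mathrm{id}\}.
\]
A non-zero algebraic integer has norm at least $1$ in modulus. Hence,
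distinct elements of $P$ are at distance at least
$\delta=b^{-k}(2C)^{1-k}$. If $\ell^\perp$ denotes the component of $\ell$
in $E^\perp$, we have
\begin{equation}\label{eq:values}
  c\,Q(\pi(\ell)) \, = \, q(\ell)-q(\ell^\perp).
\end{equation}

Split $W$ into finitely many sets $W_i$ so small that
$|q(w^\perp)|\le\delta/4$ for all $w\in W_i-W_i$. One of the sets
$\gG=\gL\cap(x+\oplam(W_i))$, with $x\in F$, has positive upper density.
By \eqref{eq:values},
\[
  c\,Q(\gG-\gG) \, \subset \, P+[-\delta/4,\delta/4],
\]
and the right-hand side is a proper closed subset of $\RR$. This gives
(1). In the Pisot case, $E^\perp=\{0\}$ and $c\,Q(\gG-\gG)\subset P$, which
gives (2) and (3). In the anisotropic case, $|q(\ell)|\ge\delta$ for all
non-zero $\ell$ in question. So, $|c\,Q|\ge3\delta/4$ on the non-zero
elements of $\gG-\gG$, and (2) holds again. \qed

\begin{remark}\label{rem:ex}
The form $q=x_1^2+x_2^2+x_3^2-7x_4^2$ is anisotropic over $\QQ$. Take
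$w\in\RR^4$ with $q(w)>0$ and with rationally independent coordinates, and
put $E=w^\perp$, $I=\RR w$, $\LL=\ZZ^4$ and $Q=q|_E$. This is a dense CPS,
and $Q$ has signature $(2,1)$. For a short interval $W$, the Meyer set
$\gL=\oplam(W)$ satisfies $|Q(x-x')|\ge3/4$ for all distinct
$x,x'\in\gL$, by \eqref{eq:values}. On the other hand, $n=d$ is impossible
in Theorem~\ref{thm:field}, because the rank of $\LL$ is not divisible by
$3$. By Proposition~\ref{prop:values}, $Q(\gL-\gL)$ is dense in an
interval. So, in contrast to the case of lattices, a gap at $0$ does not
force the values to be discrete.
\end{remark}

\section{The repetitive case}\label{sec:rep}

It remains to control the relative position of the finitely many
translates.

\begin{lemma}\label{lem:shift}
Let $(E,I,\LL)$ be a dense CPS, and let $\gG\subset\oplam(W)$ have positive
upper density. If $\alpha\in E$ does not lie in $\pi(\QQ\LL)$, the closure
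of $Q(\alpha+\gG-\gG)$ has interior points.
\end{lemma}

\begin{proof}
Put $I'=I\oplus\RR$, $a=(\alpha,0,1)\in E\oplus I'$ and
$\LL'=\LL\oplus\ZZ a$. By the assumption on $\alpha$, we have
$\LL'\cap I'=\{0\}$. So, $(E,I',\LL')$ is a CPS, and $\gG$ lies in its
model set with the window $W\times\{0\}$. Let $\bG'$ be the rational hull
of $H$ for this scheme.

The last coordinate is a rational, $H$-invariant functional. Therefore,
$\bG'$ acts faithfully by affine maps on the hyperplane $a+\EE$, and the
group of linear parts is $\bG$. The translations in $\bG'$ form a rational
$\bG$-invariant subspace of $\EE$. By Lemma~\ref{lem:irr}, it is $\{0\}$ or
$\EE$.

In the first case, $\bG'$ is isomorphic to $\bG$ and thus semisimple. By
complete reducibility over $\QQ$, it fixes a vector $a+v$ with
$v\in\QQ\LL$. A vector fixed by $H$ has trivial projection to $E$, so
$\alpha=-\pi(v)$, contrary to our assumption.

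Consequently, $\bG'$ contains all translations. Apply
Theorem~\ref{thm:transfer} to the new CPS, and then
Proposition~\ref{prop:closure}(a) with $v=a$. As $\alpha\ne0$, the closure
of $H(\alpha+\gG-\gG)$ contains a ball around $\alpha$. The form $Q$ is not
constant on this ball, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:rep}$]
The implication (iii) $\Rightarrow$ (ii) follows from \eqref{eq:values}
with $E^\perp=\{0\}$, and (ii) $\Rightarrow$ (i) is clear.

Assume (i), and write $\gL\subset F+\oplam(W)$ as in Fact~\ref{fact:meyer}.
As shown in Section~\ref{sec:nec}, $\oplam(W)$ is a Pisot model set for
$Q$. Let $\alpha\in\gL-\gL$. By repetitivity, $\gL\cap(\gL-\alpha)$ is
relatively dense. So, it contains a set $x+\gG$, where $x\in F$ and where
$\gG\subset\oplam(W)$ has positive upper density. Since
$\alpha+\gG-\gG\subset\gL-\gL$, Lemma~\ref{lem:shift} shows that
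$\alpha\in\pi(\QQ\LL)$.

Choose one point from each non-empty set $\gL\cap(x+\oplam(W))$ with
$x\in F$, and call these points $x_0,\dots,x_p$. Then,
\[
  \gL-x_0 \, \subset \, \bigcup_{i=0}^{p}
  \bigl(x_i-x_0+\oplam(W-W)\bigr).
\]
There is an integer $m\ge1$ such that all $x_i-x_0$ lie in
$\pi(m^{-1}\LL)$. The right-hand side is then contained in a model set for
the lattice $m^{-1}\LL$ and a larger bounded window. This is again a Pisot
model set for $Q$, and (iii) follows.
\end{proof}

\begin{remark}
The Meyer property enters through Fact~\ref{fact:meyer}, which supplies
the lattice for Ratner's theorems. Our method does not decide what a gap
in $Q(\gL-\gL)$ implies for a general Delone set $\gL$.
\end{remark}

\end{document}
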